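\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{The Optimal Tradeoff between Revenue and Inference\\ in Rank-Based Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An auction earns revenue, and it also produces the bids from which its successor will be designed. Chawla, Hartline, and Nekipelov showed that a rank-based auction can give up an $\eps$ fraction of its revenue in return for bids that reveal the revenue of every other rank-based auction. With $n$ agents and $N$ bids, the best known error in per-agent revenue is $O(n\log(n/\eps)/\sqrt N)$. This paper determines the tradeoff up to absolute constants, for all $n$, all $N$, all $\eps\le 1/2$, and both the all-pay and first-price formats. The optimal error in revenue per unit sold is of order $\min\{1,\ell\sqrt{n/N}\}$, where $\ell$ is the smaller of $n$ and, roughly, $\log(1/\eps)/\log\log(1/\eps)$. The same expression is the optimal error in per-agent revenue among A/B tests that keep the incumbent auction with probability $1-\eps$. The upper bound needs no smoothness of the value distribution, and the lower bounds hold for all estimators. For $N\ge n^2$ we also give an explicit formula for the optimal error of each individual all-pay auction.
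\end{abstract}

\section{Introduction}

An auctioneer who wants to adapt to a changing market must learn about it from bids. How much the bids reveal depends on the auction in which they were placed, and the auction that earns the most need not reveal much. \citet{CHN14} posed the problem of designing for both objectives. They showed that rank-based auctions are approximately optimal, that optimizing over them requires only the revenues of the $k$-unit auctions, and that a small sacrifice of revenue lets these revenues be estimated at rate $1/\sqrt N$. The amount of data needed in a given market is governed by the factor in front of this rate. That factor is the subject of this paper.

As an example, take a single-item all-pay auction with $n$ agents. The median agent bids about $2^{-(n-1)}$ times his value. The small size of this bid is harmless, because the analyst can rescale it. The difficulty is that the correct scale changes quickly with the agent's quantile, which the analyst knows only to within about $1/\sqrt N$. Misplacing the agent by this amount changes his inferred value by about $n/\sqrt N$. The quality of inference should therefore depend on the \emph{logarithmic derivative} of the slope of the allocation rule. We show that it does, and we find the auctions that make this derivative as small as the revenue constraint allows.

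\paragraph{Model and Justification}
We use the model of \citet{CHN14}. Values are independent and identically distributed on $[0,1]$, the auction is rank-based, payments are all-pay or first-price, and the analyst sees $N$ bids from Bayes-Nash equilibrium. Error is measured in the worst case over value distributions, since the purpose of inference is to notice that the distribution has changed.

We consider two scales of error. Earlier work bounds the error in $P_k$, the \emph{per-agent} revenue of the $k$-unit auction. As $P_k\le k/n$, such bounds say little when few units are sold. We therefore also consider the \emph{per-unit} revenue $V_k=nP_k/k$. An upper bound is stronger on the per-unit scale, and a lower bound is stronger on the per-agent scale.

\paragraph{Results and organization}
For a revenue loss $\eps\in(0,1/2]$, let
\begin{equation}\label{eq:rate}
L=e+\log(1/\eps),\qquad \ell=\min\Big\{n,\frac{L}{\log L}\Big\},\qquad \rho=\min\Big\{1,\ \ell\sqrt{\frac nN}\Big\}.
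\end{equation}
For $\eps=0$ let $\ell=n$. Our main result, Theorem~\ref{thm:main}, is that the optimal error is $\Theta(\rho)$.
\begin{itemize}
\item In Section~\ref{s:rank} we attach to each rank-based auction $x$ a number $\gamma(x)\in[1,n]$, its \emph{mismatch}. Any auction can be mixed with a suitable second auction, run with probability $\eps$, so that the mismatch is $O(\ell)$. The mixture is feasible wherever the original auction is.
\item In Section~\ref{s:inference} we estimate every $V_k$ with error $O(\gamma(x)\sqrt{n/N})$, in either format and at every sample size. For the mixture above, the error in $P_k$ is $O(\frac kn\rho)$.
\item In Section~\ref{s:lower} we prove two matching lower bounds. In the worst case, no auction that keeps a $1-\eps$ fraction of the optimal rank-based revenue has per-unit error $o(\rho)$. No A/B test that keeps the incumbent with probability $1-\eps$ has even per-agent error $o(\rho)$. In particular, the worst-case error from an arbitrary rank-based auction is $\Theta(\min\{1,n^{3/2}/\sqrt N\})$.
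\item Also in Section~\ref{s:lower}, we show that for $N\ge n^2$ the optimal per-unit error of \emph{every} all-pay auction $x$ is $\Theta(\min\{1,\gamma(x)\sqrt{n/N}\})$.
\end{itemize}

\paragraph{Related Work}
For all-pay auctions, \citet{CHN14} bound the error in $P_k$ by $\sqrt{2/N}\,(n/\eps)\sup_q x'(q)$, which can be of order $n^2/(\eps\sqrt N)$. Their first-price bound has $\sup_q x'(q)/x(q)$ as its last factor, and this is infinite if the lowest bidder is never served. \citet{CHN16} made the dependence on $1/\eps$ logarithmic. For the design that mixes in all multi-unit auctions uniformly, their bound is $O(n\log(n/\eps)/\sqrt N)$ in the worst case over $k$. \citet{CHNS} consolidate these results and give a bound of order $n^2\log N/\sqrt N$ for an arbitrary auction. We improve each of the last two bounds by more than a factor of $\sqrt n$. We know of no earlier lower bound that captures the dependence on $n$ or $\eps$. Our concern is the estimation of all multi-unit revenues; for a single target close to the auction being run, the pairwise bounds in these papers can be smaller than ours.

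Several of our ingredients come from the same papers. The idea of mixing in a second auction and the weighted order statistic estimator are due to \citet{CHN14}. The form of the estimator as a truncated sum of bid spacings appears in \citet{CHNS}. What is new here is the choice of the second auction, the truncation level, the error analysis, and the lower bounds.

Nonparametric inference from bids goes back to \citet{GPV00}. \citet{AF21} derive limit distributions for spacings estimators of first-price counterfactuals, with a smooth value distribution and a fixed number of agents. \citet{HT19} reduce the sample complexity of more general non-truthful mechanisms to inference in rank-based auctions. Our lower bounds use Le Cam's two-point method \citep[see][]{Tsy09}.

\section{Preliminaries}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Logarithms are natural.

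\subsection{Auction Theory}

Each of $n\ge2$ agents has a value drawn from a continuous distribution $F$ on $[0,1]$. The value at quantile $q$ is $v(q)=F^{-1}(q)$.

\paragraph{Rank-based auctions}
A rank-based auction serves the $j$th highest bidder with probability $w_j$, where $1\ge w_1\ge\dots\ge w_n\ge w_{n+1}=0$. Its marginal weights are $w'_j=w_j-w_{j+1}$. We identify it with its allocation rule $x=\sum_j w'_jx_j$, where $x_j(q)=\Pr[\Bin(n-1,1-q)<j]$ is the rule of the $j$-unit auction. Thus $x_n\equiv1$, and
\[
x_j'(q)=(n-1)\tbinom{n-2}{j-1}q^{n-1-j}(1-q)^{j-1}\qquad(1\le j\le n-1).
\]
An auction that generates data is assumed to have $w_1>w_n$, since otherwise all bids are zero. Then $x'>0$ on $(0,1)$. An auction is feasible in a position environment exactly when each cumulative weight $\sum_{i\le m}w_i=\sum_jw'_j\min\{j,m\}$ is at most that of the environment \citep{DHH13}.

\paragraph{Equilibrium and revenue}
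The equilibrium is unique and symmetric \citep{CH13}. Put $\beta\equiv1$ in the all-pay format and $\beta=x$ in the first-price format. By the payment identity \citep{Mye81}, the bid $b(q)$ at quantile $q$ satisfies
\begin{equation}\label{eq:bid}
\beta(q)\,b(q)=\int_0^q v\,x'.
\end{equation}
The per-agent revenue of $x$ is $\sum_{k=1}^{n-1}w'_kP_k$, where
\[
P_k=\int_0^1 v(q)(1-q)x_k'(q)\,dq=\frac knV_k,\qquad V_k=\int_0^1v\,\omega_k,\qquad
\omega_k(q)=n\tbinom{n-1}{k}q^{n-1-k}(1-q)^k.
\]
Here $\omega_k$ is the density of the $(k+1)$st highest of $n$ quantiles. The index $k$ always ranges over $1,\dots,n-1$.

\subsection{Inference}

Differentiating \eqref{eq:bid} gives $b'=g\,r$, where
\begin{equation}\label{eq:gr}
(g,r)=(v,\ x')\ \text{ for all-pay},\qquad (g,r)=(v-b,\ x'/x)\ \text{ for first-price}.
\end{equation}
In both cases $r$ is known and $0\le g\le1$.

Write $\nu(q)=q(1-q)$. We often use the log-odds $s(q)=\log\frac q{1-q}$, and $\partial=\nu\,\frac d{dq}$ denotes the derivative with respect to $s$. As $|\partial\log\nu|\le1$, a move of $t$ in log-odds changes $\nu$ by a factor of at most $e^{|t|}$.

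\subsection{Statistical Model and Methods}

The sorted bids are $\hat b_i=b(\hat q_i)$, where $\hat q_1\le\dots\le\hat q_N$ are the unobserved order statistics of $N$ independent uniform quantiles. Let $G$ be the empirical distribution function of these quantiles. Upper bounds are stated for the root mean squared error $\|\cdot\|_2$. Lower bounds are stated for the mean absolute error, which is no larger.

\begin{definition}
The \emph{risk} of auction $x$ for $V_k$ is $\risk_k(x)=\inf_{\hat V}\sup_F\E|\hat V-V_k|$, where $\hat V$ ranges over all estimators that use $N$ bids from $x$. The risk for $P_k$ is $\frac kn\risk_k(x)$.
\end{definition}

We use some standard facts about $X\sim\Bin(m,p)$ \citep[for the concentration bounds, see][]{BLM13}. Stirling's formula gives
\begin{equation}\label{eq:local}
\Pr[X=i]\le\min\big\{(1+\min\{i,m-i\})^{-1/2},\ C(m\nu(p))^{-1/2}\big\}.
\end{equation}
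Hence $\omega_k\le n$ and $\omega_k\sqrt\nu\le C\sqrt n$. Bennett's bound is $\E e^{t(X-mp)}\le\exp(m\nu(p)(e^{|t|}-1-|t|))$. Chernoff's bound says that the tail of $X/m$ from $a$ outward has probability at most $e^{-m\,\kl(a,p)}$, where $\kl$ is binary relative entropy. Finally, $\nu^{-1/2}\le q^{-1/2}+(1-q)^{-1/2}$, and relative entropy dominates squared Hellinger distance, so
\begin{equation}\label{eq:arc}
\Big|\int_p^u\nu^{-1/2}\Big|\le 2|\sqrt u-\sqrt p|+2|\sqrt{1-u}-\sqrt{1-p}|\le\min\Big\{\sqrt{8\,\kl(p,u)},\ \frac{4|u-p|}{\sqrt{\nu(p)}}\Big\}.
\end{equation}

\section{Rank-based auctions}\label{s:rank}

In this section we define the quantity that controls inference. We then show how small it can be made for a given loss of revenue.

\subsection{The mismatch of an auction}

View $x$ as selling $j$ units with probability $w'_j$. Given that an agent at quantile $q$ is on the margin of winning, the number of units has distribution $\pi_q(j)=w'_jx_j'(q)/x'(q)$ on $\{1,\dots,n-1\}$. Let $\bar J(q)$ be its mean. The number of agents above quantile $q$ has mean $n(1-q)$ and standard deviation $\sqrt{n\nu(q)}$. The mismatch compares the two means on this scale.

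\begin{definition}
Let $\lambda(q)=n(1-q)-\bar J(q)$. The \emph{mismatch} of $x$ is
\[
\gamma(x)=1+\sup_{0<q<1}\frac{|\lambda(q)|}{1+\sqrt{n\nu(q)}}.
\]
For a positive $C^1$ function $r$ on $(0,1)$, let $\Gamma(r)$ be the same expression with $\partial\log(\nu r)$ in place of $\lambda$.
\end{definition}

\begin{lemma}\label{l:mismatch}
The function $\bar J$ is non-increasing and $\lambda=\partial\log(\nu x')$. Moreover $\Gamma(x')=\gamma(x)\le n$ and $\Gamma(x'/x)\le7\gamma(x)$.
\end{lemma}
\begin{proof}
Since $\pi_q(j)$ is proportional to $w'_j\binom{n-2}{j-1}e^{-js(q)}$, the derivative $\partial\bar J$ is minus the variance of $\pi_q$. Averaging $\partial\log(\nu x_j')=n(1-q)-j$ over $\pi_q$ gives $\partial\log(\nu x')=\lambda$. Also $|\lambda|\le n-1$.

For the last claim, fix $q$ and let $1/a=\gamma(x)(1+\sqrt{n\nu(q)})\ge1$. On the log-odds interval $[s(q)-a,s(q)]$ we have $|\lambda|\le\sqrt e/a$. So $\partial x=\nu x'$ is at least $e^{-\sqrt e}$ times its value at $q$ throughout that interval. Integrating gives $\nu(q)x'(q)/x(q)\le e^{\sqrt e}/a\le 6/a$. Now use $\partial\log(\nu x'/x)=\lambda-\nu x'/x$.
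\end{proof}

\subsection{Auctions with small mismatch}

To reduce the mismatch we spread each marginal weight over nearby ranks, measuring distance in standard deviations. The classical variance-stabilizing square root provides this distance. Let $\theta(j)=\sqrt j-\sqrt{n-j}$ and
\[
K(j,i)=c_0\,\frac{e^{-|\theta(j)-\theta(i)|}}{\sqrt{\min\{j,n-j\}}}\qquad(1\le i,j\le n-1),
\]
where $c_0$ is a small absolute constant. If $x^0$ has marginal weights $a_j$, its \emph{smoothing} is the auction $y$ with marginal weights $\tilde a_i=\sum_{j<n}a_jK(j,i)$ for $i<n$ and $\tilde a_n=0$.

\begin{theorem}\label{thm:design}
The smoothing $y$ of $x^0$ is feasible in every environment in which $x^0$ is feasible. For $\eps\in[0,1/2]$, the auction $x=(1-\eps)x^0+\eps y$ has $\gamma(x)\le C\ell$.
\end{theorem}
\begin{proof}
\emph{Feasibility.} For an integer $t\ge0$, at most $C(\sqrt j+t)$ integers $i$ satisfy $t\le|\sqrt i-\sqrt j|<t+1$. Hence $\sum_i e^{-|\sqrt i-\sqrt j|}\le C\sqrt j$ and $\sum_i i\,e^{-|\sqrt i-\sqrt j|}\le Cj^{3/2}$. Note that $|\theta(j)-\theta(i)|=|\sqrt j-\sqrt i|+|\sqrt{n-j}-\sqrt{n-i}|$. If $j\le n/2$, use the two bounds directly. If $j>n/2$, use the first with $n-i$ and $n-j$, together with $i\le 2j$. For small $c_0$ we get $\sum_iK(j,i)\le1$ and $\sum_i iK(j,i)\le j$. Thus $\sum_iK(j,i)\min\{i,m\}\le\min\{j,m\}$ for every $m$, and no cumulative weight of $y$ exceeds that of $x^0$.

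\emph{Mismatch.} As $\gamma(x)\le n$, it suffices to prove $\gamma(x)\le CL/\log L$ for $\eps>0$. Fix $q$. Let $X=1+\Bin(n-2,1-q)$, with probabilities $f_j=x_j'(q)/(n-1)$ and mean $m$. Put $z_j=(j-m)/(1+\sqrt{n\nu(q)})$. Since $|m-n(1-q)|\le1$, it suffices to bound the mean of $|z_j|$ under $\pi_q$.

We need three estimates. First, $n\nu(q)\le\min\{m,n-m\}$, so
\begin{equation}\label{eq:d1}
|\theta(j)-\theta(m)|\le\frac{|j-m|}{1+\sqrt m}+\frac{|j-m|}{1+\sqrt{n-m}}\le2|z_j|.
\end{equation}
Second, $\E|z_X|\le1$, and Bennett's bound gives $\E e^{tz_X}\le\exp(e^{|t|})$ for real $t$. Third, the probabilities $f_je^{tz_j}/\E e^{tz_X}$ are those of another shifted binomial. Applying \eqref{eq:local} to it, with either sign of $t$, gives
\begin{equation}\label{eq:d2}
f_j\,e^{t|z_j|}\le\frac{\exp(e^t)}{\sqrt{\min\{j,n-j\}}}\qquad(t\ge0).
\end{equation}

Let $\Phi=\sum_{j<n}a_je^{-|\theta(j)-\theta(m)|}/\sqrt{\min\{j,n-j\}}>0$. By \eqref{eq:d1} and the triangle inequality,
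\[
c_0\Phi\,e^{-2|z_i|}\le\tilde a_i\le c_0\Phi\,e^{2|z_i|}.
\]
The marginal weights of $x$ are $w'_i=(1-\eps)a_i+\eps\tilde a_i$. Jensen's inequality gives $\sum_iw'_if_i\ge\eps c_0\Phi e^{-2}$. In the other direction, \eqref{eq:d2} with $t+2$ in place of $t$ and \eqref{eq:d1} give
\[
\sum_iw'_if_ie^{t|z_i|}\le\sum_ja_jf_je^{t|z_j|}+c_0\Phi\,\E e^{(t+2)|z_X|}\le(1+2c_0)\,\Phi\exp(e^{t+2}).
\]
So the mean of $e^{t|z_j|}$ under $\pi_q$ is at most $(C/\eps)\exp(e^{t+2})$. By Jensen's inequality again, the mean of $|z_j|$ is at most $(\log(C/\eps)+e^{t+2})/t$. Take $t=\log L$.
\end{proof}

\section{Inference in rank-based auctions}\label{s:inference}

By \eqref{eq:gr} we have $\int g\,\omega_k=\int(\omega_k/r)\,db$ in both formats. We estimate this integral by a sum over bid spacings. Let $\delta=\Gamma(r)\sqrt{n/N}$ and
\begin{equation}\label{eq:est}
\hat T_k=\sum_{i:\ \delta/n\,\le\, i/N\,\le\,1-\delta/n}\frac{\omega_k(i/N)}{r(i/N)}\,\big(\hat b_{i+1}-\hat b_i\big).
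\end{equation}
The error in the $i$th term comes from evaluating $r$ at $i/N$ instead of at the true quantile. This is what $\Gamma(r)$ controls (see the appendix for the proof).

\begin{lemma}\label{l:spacing}
There is an absolute constant $\delta_0>0$ such that, if $\delta\le\delta_0$, then $\|\hat T_k-\int g\,\omega_k\|_2\le C\delta$ for all $k$ and $F$.
\end{lemma}

When $\delta>\delta_0$ we estimate $V_k$ by zero, which has error at most $1$.

\subsection{Inference for an all-pay auction}

Here $g=v$ and $\Gamma(r)=\gamma(x)$. Taking $\hat V_k=\hat T_k$ gives the following theorem.

\begin{theorem}\label{thm:allpay}
From $N$ bids in an all-pay auction $x$, for all $k$ and $F$,
\[
\|\hat V_k-V_k\|_2\le C\min\{1,\gamma(x)\sqrt{n/N}\}.
\]
\end{theorem}

\subsection{Inference for a first-price auction}

Here $V_k=\int g\,\omega_k+\int b\,\omega_k$. We take $\hat V_k=\hat T_k+\int\hat b\,\omega_k$, where $\hat b(q)=\hat b_{\lceil Nq\rceil}$. Let $\Omega(u)=\int_0^u\omega_k$. Since $u<\hat q_{\lceil Nq\rceil}$ exactly when $G(u)<q$,
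\[
\int(\hat b-b)\,\omega_k=\int_0^1\big(\Omega(u)-\Omega(G(u))\big)\,db(u).
\]
By $\omega_k\le C\sqrt{n/\nu}$ and \eqref{eq:arc}, the integrand is at most $C\sqrt n\,|G(u)-u|/\sqrt{\nu(u)}$ in absolute value. This has $L^2$ norm $C\sqrt{n/N}$. The measure $db$ is nonnegative with mass at most $1$, so Minkowski's inequality bounds the norm of the integral by $C\sqrt{n/N}$. Combining this with Lemmas~\ref{l:mismatch} and~\ref{l:spacing} gives the next theorem.

\begin{theorem}\label{thm:first}
From $N$ bids in a first-price auction $x$, for all $k$ and $F$,
\[
\|\hat V_k-V_k\|_2\le C\min\{1,\Gamma(x'/x)\sqrt{n/N}\}\le C\min\{1,7\gamma(x)\sqrt{n/N}\}.
\]
\end{theorem}

\subsection{Revenue versus inference tradeoff}

We can now state the main theorem. Recall $\rho$ from \eqref{eq:rate}.

\begin{theorem}\label{thm:main}
Fix $n\ge2$, $N\ge1$, $\eps\in[0,1/2]$, and either payment format.
\begin{itemize}
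\item[(a)] Let $x^0$ be a rank-based auction and $y$ its smoothing. The auction $x=(1-\eps)x^0+\eps y$ is feasible wherever $x^0$ is, and under every distribution it earns at least $1-\eps$ times the revenue of $x^0$. From $N$ bids in $x$, the estimates $\hat P_k=\frac kn\hat V_k$ satisfy
\[
\|\hat P_k-P_k\|_2\le C\,\frac kn\,\rho\qquad\text{for all $k$ and $F$.}
\]
\item[(b)] There is a rank-based auction $x^0$ such that, for every rank-based auction $y$, the auction $x=(1-\eps)x^0+\eps y$ has $\max_k\frac kn\risk_k(x)\ge c\rho$.
\item[(c)] There are an environment and a distribution $F_0$ such that every rank-based auction $x$ that earns at least $1-\eps$ times the optimal rank-based revenue under $F_0$ has $\max_k\risk_k(x)\ge c\rho$.
\end{itemize}
\end{theorem}

Part (a) follows from Theorems~\ref{thm:design}, \ref{thm:allpay} and~\ref{thm:first}, since revenue is nonnegative and linear in the allocation rule. By linearity, it also bounds the error in the total revenue of any counterfactual rank-based auction by $C\rho$ times the expected number of units that auction sells. Parts (b) and (c) are proved in the next section.

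\section{Limits of inference}\label{s:lower}

The analyst sees bids but not their quantiles. We construct two value distributions that generate the same bids at slightly different quantiles. They are hard to distinguish, and their revenues differ by an amount proportional to $\lambda$.

\subsection{Shifting quantiles}

For $1\le j\le n-1$, let
\[
q_j=\frac{n-j}{n+1},\quad\sigma_j=\sqrt{n\nu(q_j)},\quad I_j=\{q:|s(q)-s(q_j)|\le2\},\quad M_j=\sigma_j^2+\sup_{I_j}|\lambda|.
\]
Then $2/3\le\sigma_j\le\sqrt n/2$ and $\sigma_j^2\asymp\min\{j+1,n-j\}$. The length of $I_j$ is at most $C\sigma_j^2/n$.

\begin{lemma}\label{l:shift}
Suppose $\max_{I_j}\beta\le\kappa\min_{I_j}\beta$. There is an index $k\ge cj$ with
\[
\risk_k(x)\ge c_\kappa\,\big(\sigma_j+|\lambda(q_j)|\big)\min\Big\{\frac1{M_j},\ \frac1{\sigma_j}\sqrt{\frac nN}\Big\},
\]
where $c_\kappa>0$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
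Write $I,\sigma,M$ for $I_j,\sigma_j,M_j$. Let $A=(\sigma+|\lambda(q_j)|)/3$ and $\beta_0=\min_I\beta$.

\emph{Step 1: the target.} Let $Z=\omega_k/x'$. Since $\partial\log(\nu\omega_k)=(n+1)(q_k-q)$,
\[
D_k:=\partial\log Z=(n+1)(q_k-q)-\lambda(q)=\bar J(q)-k-q.
\]
This function is decreasing, and $D_k(q_j)=j-k-\lambda(q_j)$. We choose $k$ with $|k-j|\le d:=\lceil\sigma\rceil$ and $|D_k(q_j)|\ge A$. If $n=2$, take $k=1$, for which $|D_1(q_1)|=A=1/3$. If $n\ge3$, then $d\le\lceil(n-2)/2\rceil$, so one of $j\pm d$ is a valid index. Either that index or $j$ has $|D_k(q_j)|\ge\max\{|\lambda(q_j)|,d/2\}\ge A$.

Let $I'$ be the interval of log-odds length $1/(2\sigma)\le3/4$ with endpoint $q_j$, lying to the right if $D_k(q_j)<0$ and to the left otherwise. We claim that $\int_{I'}\omega_k\ge c$. The choice of $k$ gives $k+1\asymp j+1$ and $n-k\asymp n-j$. Hence $\sigma_k\asymp\sigma$ and $|s(q_k)-s(q_j)|\le C/\sigma$. The density of the log-odds under $\omega_k$ is $f=\nu\omega_k$, with mode at $q_k$. At log-odds distance $t$ from the mode, $-\partial^2\log f=(n+1)\nu$ lies between $\sigma_k^2e^{-t}$ and $2\sigma_k^2e^t$. The lower bound gives $f\le f(q_k)\exp(-\sigma_k^2(t-1+e^{-t}))$, and integrating yields $f(q_k)\ge c\sigma$. The upper bound then gives $f\ge c\sigma$ for $t\le C/\sigma$. This proves the claim.

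\emph{Step 2: the shift.} Fix a smooth $h:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let
\[
|\tau|=c_1\min\{1/M,\ \sqrt{n/N}/\sigma\}
\]
for a small absolute constant $c_1$, with $\tau>0$ if $D_k(q_j)<0$ and $\tau<0$ otherwise. Define $S:[0,1]\to[0,1]$ in log-odds by $s\mapsto s+\tau h(s-s(q_j))$. It is a smooth increasing bijection, it is the identity outside $I$, and $|S'-1|\le C|\tau|\le1/2$.

Put $\zeta=x'/\beta^2$ and $\phi=\log\big(S'\cdot(\zeta\circ S)/\zeta\big)$, which vanishes outside $I$. In log-odds coordinates,
\[
\phi=\log(1+\tau h')+\tau h\int_0^1\lambda(s+t\tau h)\,dt-2\log\frac{\beta\circ S}{\beta}.
\]
Since $\lambda+nq$ is non-decreasing, the total variation of $\lambda$ on $I$ is at most $2\sup_I|\lambda|+2n|I|\le CM$. Each map $s\mapsto s+t\tau h$ is an increasing bijection of $I$, and $\beta$ is monotone. So the total variation of $\phi$ is at most $C|\tau|M+4\log\kappa\le C+4\log\kappa$. Let $\psi(q)=-\int_q^1|\phi'|$. Both $\psi$ and $\psi-\phi$ are non-decreasing and nonpositive, and $e^\psi\ge c\kappa^{-4}$.

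\emph{Step 3: two value distributions.} Let $\chi:[0,1]\to[0,1]$ be smooth, non-decreasing, and zero to the left of $I$. For small $\eta>0$, set $U_0(q)=\frac12\beta_0\chi(q)+\eta\int_0^q\beta$. Define $U,\tilde U,v,\tilde v$ by
\[
U=U_0e^{\psi},\qquad \tilde U\circ S=U_0e^{\psi-\phi},\qquad v(q)=\int_0^q\frac{dU}\beta,\qquad\tilde v(q)=\int_0^q\frac{d\tilde U}\beta.
\]
The functions $v$ and $\tilde v$ are continuous and strictly increasing. Each gains at most $\eta$ to the left of $I$ and at most $U_0(1)/\beta_0\le1/2+\eta/\beta_0$ thereafter. For small $\eta$ they are therefore value functions of continuous distributions on $[0,1]$.

Their bid functions satisfy $b'=U\zeta$ and $\tilde b'=\tilde U\zeta$. In the all-pay format this holds because $U=v$. In the first-price format it holds because $U=\int x\,dv=x(v-b)$. The definition of $\phi$ now gives $b'=(\tilde b\circ S)'$. Both bid functions start at zero, so $b=\tilde b\circ S$.

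For uniform $Q$, the two bid distributions are those of $\tilde b(S(Q))$ and $\tilde b(Q)$. Their relative entropy is at most
\[
-\int\log S'=\int(S'-1-\log S')\le C\tau^2\sigma^2/n\le\frac1{2N}.
\]
By Pinsker's inequality, the laws of the two samples are within total variation distance $1/2$. Every estimator therefore has mean absolute error at least $|V_k-\tilde V_k|/4$ under one of the two distributions.

\emph{Step 4: the gap.} Let $Y$ be an antiderivative of $\beta Z'$ on $I$. We have $v\,\omega_k=Z\,(\beta b)'$, and $b=\tilde b$ outside $I$ and at its endpoints. Integrating by parts twice and changing variables,
\[
V_k-\tilde V_k=\int_IY\,(b'-\tilde b')=\int_I(Y-Y\circ S)\,b'=\int_IU_0H,\qquad H:=(Y-Y\circ S)\,e^\psi\zeta.
\]
The function $H$ does not depend on $\chi$ or $\eta$. For $u\in I'$, the map $S$ moves $u$ away from $q_j$ by $|\tau|$ in log-odds. Along this move $\log Z$ falls at rate at least $A$, by the monotonicity of $D_k$. As $|\tau|A\le1$,
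\[
Y(u)-Y(S(u))\ge\beta_0Z(u)(1-e^{-|\tau|A})\ge\tfrac12\beta_0Z(u)|\tau|A.
\]
Hence $\beta_0\int_{I'}H\ge c\kappa^{-6}|\tau|A\int_{I'}\omega_k\ge c\kappa^{-6}|\tau|A$. For one of the two endpoints $t$ of $I'$, we have $|\int_{I\cap[t,1]}H|\ge\frac12\int_{I'}H$. Let $\chi$ tend to the indicator of $(t,1]$ and let $\eta\to0$. This gives $\risk_k(x)\ge c\kappa^{-6}|\tau|A$.
\end{proof}

\subsection{Optimality of the tradeoff}

We apply Lemma~\ref{l:shift} at the extreme ranks. For $B\ge2$ and $0\le m\le B$, call a sequence $(a_1,\dots,a_{n-1})$ \emph{$(m,B)$-concentrated} if
\[
\sum_{i\le B}a_i\ge\tfrac14\qquad\text{and}\qquad\sum_{i\le m}a_i\le e^{-33}(24B)^{-B}.
\]
Concentrated weights force $|\lambda|$ to be large near one end of the quantile range (see the appendix for the proof).

\begin{lemma}\label{l:ends}
Let $\rho'=(1+m)\min\{1/B,\sqrt{n/N}\}$.
\begin{itemize}
\item[(i)] If $(w'_1,\dots,w'_{n-1})$ is $(m,B)$-concentrated, then $\max_k\risk_k(x)\ge c\rho'$ in either format.
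\item[(ii)] If $(w'_{n-1},\dots,w'_1)$ is $(m,B)$-concentrated, and either the format is all-pay or $w_n\ge1/4$, then $\max_k\frac kn\risk_k(x)\ge c\rho'$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let $\mu=\max\{1,\lfloor\ell/288\rfloor\}\le n/2$, $m=\mu/110$ and $B=12\mu$. Then $1+m\asymp B\asymp\ell$, so $\rho'\asymp\rho$. If $\mu=1$, the second condition of concentration is vacuous. If $\mu\ge2$, then
\begin{equation}\label{eq:small}
2\eps\le\eps^{1/3}\le e^{-33}(24B)^{-B}.
\end{equation}
This is trivial for $\eps=0$. Otherwise it follows from $L\ge576$ and $B\log(24B)\le(\ell/24)\log L\le L/24$.

For (b), take $x^0=\frac12x_n+\frac12x_{n-\mu}$. Whatever $y$ is, the mixture has $w_n\ge1/4$, $w'_{n-\mu}\ge1/4$ and $\sum_{1\le i\le m}w'_{n-i}\le\eps$. Lemma~\ref{l:ends}(ii) applies.

For (c), let every position have weight one, so that all rank-based auctions are feasible. If $v(q)=q^\alpha$, the moments of the beta distribution give
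\begin{equation}\label{eq:power}
nP_j=j\prod_{i=0}^j\frac{n-i}{n-i+\alpha}.
\end{equation}
Let $F_0$ correspond to $\alpha=n/\mu$. Then $nP_j\le j(1+1/\mu)^{-j}\le j2^{-j/\mu}$. The optimal rank-based revenue satisfies
\[
\OPT=\max_jnP_j\ge nP_\mu\ge\mu(1+2/\mu)^{-(\mu+1)}\ge\mu/55.
\]
So $nP_j\le\OPT/2$ for $j\le m$, and $nP_j\le\OPT/4$ for $j>B$. If $\sum_jw'_j\,nP_j\ge(1-\eps)\OPT$, the first bound gives $\sum_{j\le m}w'_j\le2\eps$, and the second gives $\sum_{j\le\min\{B,n-1\}}w'_j\ge1/4$. Lemma~\ref{l:ends}(i) applies.
\end{proof}

Part (b) constrains the form of the auction and bounds per-agent error. Part (c) constrains only revenue and bounds per-unit error. The next proposition, proved in the appendix, treats per-agent error when only revenue is constrained.

\begin{proposition}\label{p:agent}
In each case below there are an environment and a distribution $F_0$ such that every rank-based auction $x$ that earns at least $1-\eps$ times the optimal rank-based revenue under $F_0$ satisfies the stated bound.
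\begin{itemize}
\item[(i)] In the all-pay format with $\eps\le n^{-2}$: \ $\max_k\frac kn\risk_k(x)\ge c\rho$.
\item[(ii)] In either format with $\eps\le1/2$ and $N\ge n^2$: \ $\max_k\frac kn\risk_k(x)\ge c\sqrt{n/N}$.
\end{itemize}
\end{proposition}

\subsection{The risk of a given auction}

\begin{theorem}\label{thm:instance}
Every all-pay rank-based auction $x$, with $\gamma=\gamma(x)$, satisfies
\[
c\min\Big\{1,\ \gamma\sqrt{\frac nN},\ \frac\gamma{\sqrt n}\Big\}\le\max_k\risk_k(x)\le C\min\Big\{1,\ \gamma\sqrt{\frac nN}\Big\}.
\]
The two sides match when $N\ge n^2$ or $\gamma\ge\sqrt n$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:allpay}. Since $\bar J$ is monotone with values in $[1,n-1]$, every $q$ has a point $q_j$ within distance $2/(n+1)$ for which $|\lambda(q)|\le2+|\lambda(q_j)|$. For this point, $\sigma_j\le2(1+\sqrt{n\nu(q)})$. It follows that some $j$ has $\sigma_j+|\lambda(q_j)|\ge c\gamma\sigma_j$. The definition of $\gamma$ gives $M_j\le\sigma_j^2+C\gamma\sigma_j$. Apply Lemma~\ref{l:shift} with $\kappa=1$ and use $\sigma_j\le\sqrt n$.
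\end{proof}

The two formats can differ greatly for the same allocation rule. The single-item auction has $x=q^{n-1}$ and $\lambda=n(1-q)-1$. In the all-pay format, Lemma~\ref{l:shift} with $j=n-1$ and Theorem~\ref{thm:allpay} show that its largest per-agent risk is $\Theta(\min\{1,n^{3/2}/\sqrt N\})$. In the first-price format $\partial\log(\nu x'/x)=-q$, so Theorem~\ref{thm:first} gives error $O(\sqrt{n/N})$. \citet{CHN14} suggested, by comparing upper bounds, that first-price payments are better for inference. For a single item, this proves a separation by a factor of order at least $n$ once $N\ge n^3$.

\section{Discussion and Conclusions}

\begin{itemize}
\item A small constant loss of revenue buys most of what can be bought. Estimating each per-unit revenue to a small error $\delta$ takes $\Theta(n^3/\delta^2)$ bids in the worst case if no revenue is given up. It takes $\Theta(n/\delta^2)$ bids if one percent is given up.
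\item Nothing more elaborate than an A/B test is needed. On the per-unit scale, mixing the incumbent with its smoothing does as well in the worst case as any rank-based auction with the same revenue guarantee. We have not tried to optimize the constants.
\item Two finer questions remain open. The first is the optimal per-agent error when only revenue is constrained. Proposition~\ref{p:agent} determines it for all-pay auctions with $\eps\le n^{-2}$; otherwise it locates it only to within a factor of $\ell$, and only for $N\ge n^2$. The second is the risk of a given auction in the first-price format, or in the all-pay format when $N<n^2$ and $\gamma<\sqrt n$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem[Andreyanov and Franguridi(2021)]{AF21} P.~Andreyanov and G.~Franguridi. Nonparametric inference on counterfactuals in first-price auctions. arXiv:2106.13856, 2021.
\bibitem[Boucheron et~al.(2013)]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
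\bibitem[Chawla and Hartline(2013)]{CH13} S.~Chawla and J.~Hartline. Auctions with unique equilibria. In \emph{ACM EC}, 2013.
\bibitem[Chawla et~al.(2014)]{CHN14} S.~Chawla, J.~Hartline, and D.~Nekipelov. Mechanism design for data science. In \emph{ACM EC}, 2014. arXiv:1404.5971.
\bibitem[Chawla et~al.(2016)]{CHN16} S.~Chawla, J.~Hartline, and D.~Nekipelov. A/B testing of auctions. In \emph{ACM EC}, 2016. arXiv:1606.00908.
\bibitem[Chawla et~al.(2017)]{CHNS} S.~Chawla, J.~Hartline, D.~Nekipelov, and A.~Shah. Mechanism redesign. arXiv:1708.04699, 2017, and later revisions.
\bibitem[Devanur et~al.(2013)]{DHH13} N.~Devanur, B.~Ha, and J.~Hartline. Prior-free auctions for budgeted agents. In \emph{ACM EC}, 2013.
\bibitem[Guerre et~al.(2000)]{GPV00} E.~Guerre, I.~Perrigne, and Q.~Vuong. Optimal nonparametric estimation of first-price auctions. \emph{Econometrica}, 68:525--574, 2000.
\bibitem[Hartline and Taggart(2019)]{HT19} J.~Hartline and S.~Taggart. Sample complexity for non-truthful mechanisms. In \emph{ACM EC}, 2019. arXiv:1608.01875.
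\bibitem[Myerson(1981)]{Mye81} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73, 1981.
\bibitem[Tsybakov(2009)]{Tsy09} A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{l:spacing}]
Write $\Gamma=\Gamma(r)$, $\omega=\omega_k$, $a=\delta/n$ and $\bar\omega=\omega\,\mathbf 1_{[a,1-a]}$. For $p\in[a,1-a]$ we have
\begin{equation}\label{eq:bulk}
N\nu(p)\ge Na/2=\Gamma^2/(2\delta)\ge1.
\end{equation}
Since $b'=gr$ and $G=i/N$ on $[\hat q_i,\hat q_{i+1})$, the estimator equals
\[
\hat T_k=\int_0^1g(u)\,\bar\omega(G(u))\,\frac{r(u)}{r(G(u))}\,du,
\]
where the integrand is zero if $G(u)\notin[a,1-a]$. As $0\le g\le1$, its error is at most $E_1+E_2+E_3$, where
\[
E_1=\int|\omega-\bar\omega|,\qquad E_2=\int|\bar\omega\circ G-\bar\omega|,\qquad
E_3=\sum_i\bar\omega(i/N)\int_{\hat q_i}^{\hat q_{i+1}}\Big|\frac{r(u)}{r(i/N)}-1\Big|\,du.
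\]
The bound $\omega\le n$ gives $E_1\le2\delta$.

\emph{The term $E_2$.} The function $\bar\omega$ is unimodal; let $p^*$ be a maximizer. For $0<y\le\omega(p^*)$, the set $\{\bar\omega\ge y\}$ is an interval $[p_y,p'_y]$ that contains $p^*$ and has length at most $1/y$. Its preimage under $G$ has endpoints $\hat q_{\lceil Np_y\rceil}$ and $\hat q_{\lfloor Np'_y\rfloor+1}$. Therefore
\[
E_2\le\int_0^{\omega(p^*)}\big(|\hat q_{\lceil Np_y\rceil}-p_y|+|\hat q_{\lfloor Np'_y\rfloor+1}-p'_y|\big)\,dy.
\]
The variable $\hat q_i$ has mean $i/(N+1)$ and variance $\nu(i/(N+1))/(N+2)$. With \eqref{eq:bulk}, this gives $\|\hat q_i-p\|_2\le C\sqrt{\nu(p)/N}$ whenever $p\in[a,1-a]$ and $|i-Np|\le1$. At both $p_y$ and $p'_y$ we have $\sqrt\nu\le\sqrt{\nu(p^*)}+y^{-1/2}$. By Minkowski's inequality,
\[
\|E_2\|_2\le\frac C{\sqrt N}\Big(\omega(p^*)\sqrt{\nu(p^*)}+\sqrt{\omega(p^*)}\Big)\le C\sqrt{n/N}\le C\delta.
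\]

\emph{The term $E_3$.} Fix $p=i/N\in[a,1-a]$ and let $W=N\max_{u\in[\hat q_i,\hat q_{i+1}]}\kl(p,u)$. For $t>0$, choose $u_-<p<u_+$ with $N\,\kl(p,u_\pm)=t$. If $W>t$, then $\hat q_i<u_-$ or $\hat q_{i+1}>u_+$. These events imply $G(u_-)\ge p$ and $G(u_+)\le p$, respectively. Chernoff's bound gives $\Pr[W>t]\le2e^{-t}$.

As a function of $s(u)$, the divergence $\kl(p,u)$ has a double zero at $s(p)$ and second derivative $\nu(u)$. With $\Delta=|s(u)-s(p)|$, this gives
\[
\kl(p,u)\ge\nu(p)(\Delta-1+e^{-\Delta})\ge\nu(p)\min\{\Delta,\Delta^2\}/3.
\]
The definition of $\Gamma$ implies $|\partial\log r|\le\Gamma(1+\sqrt{n\nu})$. Integrate this bound and use \eqref{eq:arc} and \eqref{eq:bulk}. For $u\in[\hat q_i,\hat q_{i+1}]$ we get
\[
\Big|\log\frac{r(u)}{r(p)}\Big|\le\Gamma\bigg(\sqrt{\frac{3W}{N\nu(p)}}+\frac{3W}{N\nu(p)}+\sqrt{\frac{8nW}N}\bigg)\le C\eta_i(1+W),\qquad\eta_i:=\frac\Gamma{\sqrt{N\nu(p)}}+\delta.
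\]
By \eqref{eq:bulk}, $\eta_i\le\sqrt{2\delta}+\delta$. Choose $\delta_0$ so that $C\eta_i\le1/8$ in the last display. The exponential tail of $W$ then bounds the $L^4$ norm of $e^{C\eta_i(1+W)}-1$ by a constant times $\eta_i$. The spacing $\hat q_{i+1}-\hat q_i$ has the $\mathrm{Beta}(1,N)$ distribution, so its $L^4$ norm is at most $3/N$. The inequalities of Minkowski and Cauchy--Schwarz give
\[
\|E_3\|_2\le\frac CN\sum_{i=1}^{N-1}\omega(i/N)\,\eta_i.
\]
By unimodality, $\frac1N\sum_i\omega(i/N)\le1+n/N\le2$. The indices with $\nu(i/N)\ge1/n$ have $\eta_i\le2\delta$, so they contribute at most $C\delta$. The remaining indices have $\min\{i,N-i\}<2N/n$. Using $\omega\le n$, they contribute at most
\[
C\delta+\frac{Cn}N\sum_{1\le i<2N/n}\frac\Gamma{\sqrt i}\le C\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ends}]
In case (i), take $j=1$, $a_i=w'_i$ and $\xi=(1-q)/q$. In case (ii), take $j=n-1$, $a_i=w'_{n-i}$ and $\xi=q/(1-q)$. In both cases $1/8\le n\xi\le30$ for $q\in I_j$. Fix such a $q$. Let $X$ be the number of units under $\pi_q$ in case (i), and $n$ minus that number in case (ii). Then $\big||\lambda(q)|-\E X\big|\le n\xi\le30$, and
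\[
\Pr[X=i]\ \text{ is proportional to }\ a_it_i,\qquad t_i=\tbinom{n-2}{i-1}\xi^{i-1}.
\]
We have $t_1=1$. For $2\le i\le\min\{B,n-1\}$ we have $t_i\ge((n-2)\xi/(i-1))^{i-1}\ge(24B)^{-B}$. Hence $\sum_ia_it_i\ge\frac14(24B)^{-B}$. Also $\sum_it_iy^{i-1}=(1+\xi y)^{n-2}\le e^{30y}$ for $y>0$.

Taking $y=B$ gives $\E B^{X-1}\le4(24B)^Be^{30B}$, so $\E X\le CB$ by Jensen's inequality. Taking $y=1$ gives $t_i\le e^{30}$, so $\Pr[X\le m]\le4e^{-3}\le1/2$ and $\E X\ge m/2$. As $\sigma_j\asymp1$, we conclude that $M_j\le CB$ and $\sigma_j+|\lambda(q_j)|\ge c(1+m)$.

It remains to check the hypothesis of Lemma~\ref{l:shift}. In the all-pay format $\kappa=1$. In the first-price format, case (i) has $w_1\ge x(q)\ge w_1q^{n-1}\ge e^{-30}w_1$ on $I_1$, and case (ii) has $1/4\le x\le1$. In case (ii) the lemma gives $k\ge cn$, so the bound also holds for $\frac kn\risk_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:agent}]
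In both parts every position has weight one. If $n$ is bounded by an absolute constant, both parts follow from Theorem~\ref{thm:main}(c), as $k/n\ge1/n$.

(i) Let $\mu,m,B$ be as in the proof of Theorem~\ref{thm:main}. If $\mu=1$, then $\eps\le n^{-2}$ forces $n\le C$. So assume $\mu\ge2$ and let $j^*=n-\mu$. Let $F_0$ have $v(q)=q^\alpha$, where $(n-1)/(1+\alpha)=j^*-1/2$. By \eqref{eq:power},
\[
\frac{P_{j+1}}{P_j}=1+\frac{(1+\alpha)(j^*-1/2-j)}{j(n-j-1+\alpha)}.
\]
So $P_j$ is unimodal with its peak at $j^*$. The ratios at $j=j^*-1$ and $j=j^*$ differ from $1$ by at least $1/(2n\mu)$. Hence $P_j\le(1-1/(3n\mu))P_{j^*}$ for all $j\ne j^*$. The revenue constraint now gives
\[
1-w'_{j^*}\le3n\mu\eps\le3\mu\sqrt\eps\le\eps^{1/3},
\]
where for $\eps>0$ the last step uses $3\mu\le L$ and $L\ge576$. By \eqref{eq:small}, Lemma~\ref{l:ends}(ii) applies.

(ii) Assume $n\ge1000$ and let $F_0$ be uniform. Then $nP_i=i(n-i)/(n+1)$ and $\OPT\ge n/8$, so $nP_i\le\OPT/4$ for $i<n/32$. The revenue constraint gives $\sum_{i\ge n/32}w'_i\ge1/4$. By Markov's inequality, $x_i(q)\ge1/2$ whenever $i\ge n/32$ and $1-q\le1/64$. Hence $x\ge1/8$ on $[63/64,1]$. This interval contains $I_j$ for $j=\lfloor n/1000\rfloor$. Apply Lemma~\ref{l:shift} with $\kappa=8$, $\sigma_j\asymp\sqrt n$ and $M_j\le2n$. It gives $k\ge cn$ with
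\[
\risk_k(x)\ge c\sqrt n\,\min\{1/n,\ 1/\sqrt N\}=c\sqrt{n/N}.\qedhere
\]
\end{proof}

\end{document}
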